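\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\di}{\mathrm d}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

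\title{Average Characteristic Polynomials of Biorthogonal Ensembles\\
without Recurrence Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the $N$ particles of a real Biorthogonal Ensemble with the zeros of
its average characteristic polynomial. Earlier results for non-Hermitian kernels
require bounds on recurrence coefficients, and a bandwidth $q_N$ growing more
slowly than any power of $N$. We use no bound on the coefficients. If $q_N=o(N)$
and a tail condition holds, then particles and zeros have almost surely the same
asymptotic distribution, and neither hypothesis can be relaxed. We also give the
sharp condition on $q_N$ for the agreement of moments. For polynomial ensembles,
which include the Multiple Orthogonal Polynomial Ensembles, no condition is needed
at all, and the two Cauchy-Stieltjes transforms agree up to the optimal error
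$1/(N|\im z|)$. The main tool is that the kernel of any finite Biorthogonal
Ensemble has small singular values after a suitable diagonal conjugation.
\end{abstract}

\section{Introduction and statement of the results}

\subsection{Introduction}

Let $\mu_N$ be a $\sigma$-finite Borel measure on $\R$, and let $P_{k,N}$ and
$Q_{k,N}$, $0\leq k\leq N-1$, be real functions such that
$P_{k,N}Q_{m,N}\in L^1(\mu_N)$ and $\int P_{k,N}Q_{m,N}\,\di\mu_N=\delta_{km}$.
Real random variables $x_1,\dots,x_N$ form a \emph{Biorthogonal Ensemble}
\cite{Bo} if their joint law is
\begin{equation}\label{law}
\frac1{N!}\det\big[P_{k-1,N}(x_i)\big]_{i,k=1}^N
\det\big[Q_{k-1,N}(x_i)\big]_{i,k=1}^N\prod_{i=1}^N\mu_N(\di x_i).
\end{equation}
In particular, the product of the two determinants is non-negative almost
everywhere. This is the determinantal point process with kernel
$K_N(x,y)=\sum_{k}P_{k,N}(x)Q_{k,N}(y)$, which need not be symmetric. Its average
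characteristic polynomial is
\[
\chi_N(z)=\E\big[D(z)\big],\qquad D(z)=\prod_{i=1}^N(z-x_i).
\]
Whenever $\chi_N$ is mentioned we assume that $xP_{k,N}Q_{m,N}\in L^1(\mu_N)$, so
that it is well defined. With $z_1,\dots,z_N\in\C$ its zeros, we set
\[
\nu_N=\frac1N\sum_{i=1}^N\delta_{z_i},\qquad
\hat\mu^N=\frac1N\sum_{i=1}^N\delta_{x_i},\qquad
\bar\mu^N=\E\big[\hat\mu^N\big]=\frac1NK_N(x,x)\mu_N(\di x).
\]

Hardy \cite{H1} asked when $\nu_N$ and $\hat\mu^N$ have the same limit. His main
result \cite[Theorem 1.2]{H1} is that the difference of their moments tends to
zero almost surely, under two hypotheses.
\begin{itemize}
\item[(H1)] The two families extend to infinite biorthogonal families in
$L^2(\mu_N)$, with $xP_{k,N}\in\Span(P_{m,N})_{m\leq k+\mathfrak q_N}$ for all $k$,
where $\mathfrak q_N=O(N^\varepsilon)$ for every $\varepsilon>0$.
\item[(H2)] The recurrence coefficients $\langle xP_{k,N},Q_{m,N}\rangle$ are
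$O(N^\varepsilon)$ for every $\varepsilon>0$, uniformly for $k/N$ and $m/N$ in a
neighbourhood of $1$.
\end{itemize}
The later results known to us for non-Hermitian kernels, notably \cite{H2,SVA},
also rest on bounds for the recurrence coefficients. To check such bounds one
needs explicit formulas, an asymptotic analysis, or interlacing on a fixed compact
set.

Our purpose is to show that the positivity of \eqref{law}, which the lattice path
estimates of \cite{H1} do not use, can take the place of (H2). It also allows us to
go from sub-power bandwidths to the whole range $o(N)$.

\subsection{Assumptions and statement of the results}

We keep from (H1) only the following number.

\begin{definition}
Let $V_N=\Span(P_{k,N})_{k=0}^{N-1}$, as a space of functions defined
$\mu_N$-almost everywhere. The \emph{bandwidth} $q_N$ is the smallest integer
$q\geq1$ such that
\begin{equation}\label{band}
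\dim\big(V_N+xV_N\big)\leq N+q.
\end{equation}
If $V_N$ is the space of polynomials of degree at most $N-1$, we speak of a
\emph{polynomial ensemble}.
\end{definition}

We always have $q_N\leq N$. Polynomial ensembles have $q_N=1$, and (H1) gives
$q_N\leq\max(\mathfrak q_N,1)$. Nothing is asked of the $Q_{k,N}$'s. The size of
the particles is measured by
\[
T_N(\rho)=\frac1N\log\E\prod_{i=1}^N\Big(1+\frac{x_i^2}{\rho^2}\Big)^{1/2},
\qquad\rho>0.
\]
Almost sure statements hold for any coupling of the ensembles, and $C$ denotes an
absolute constant whose value may change. Here is our main result.

\begin{theorem}\label{main}
Assume that $q_N=o(N)$ and that
\begin{equation}\label{tail}
\liminf_{\rho\to\infty}\ \limsup_{N\to\infty}\ \rho\,T_N(\rho)=0 .
\end{equation}
Then, almost surely, for every bounded continuous function $f$ on $\C$,
\[
\lim_{N\to\infty}\left|\int f\,\di\hat\mu^N-\int f\,\di\nu_N\right|=0.
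\]
\end{theorem}

Condition \eqref{tail} holds if the supports are uniformly bounded. More generally
it holds if $\log\E\exp(\delta\sum|x_i|^p)=O(N)$ for some $\delta>0$ and $p>1$.
Indeed, we may take $p\leq2$, and then $\frac12\log(1+t^2)\leq|t|^p$ and Jensen's
inequality give $T_N(\rho)=O(\rho^{-p})$. The zeros are not assumed to be real.
Section \ref{sec:sharp} shows that $o(N)$ cannot be replaced by any larger class of
sequences, and that the right-hand side of \eqref{tail} cannot be replaced by any
positive bound, even when $q_N\leq 2$.

For polynomial ensembles the tail condition disappears and we obtain the optimal
rate. Write $G_\lambda(z)=\int(z-x)^{-1}\lambda(\di x)$.

\begin{theorem}\label{poly}
For every polynomial ensemble, the zeros of $\chi_N$ are real. Moreover, for all
$z\in\C\setminus\R$ and $t>0$,
\begin{gather}
\big|G_{\bar\mu^N}(z)-G_{\nu_N}(z)\big|\leq\frac{C}{N|\im z|},\label{polymean}\\
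\E\big|G_{\hat\mu^N}(z)-G_{\bar\mu^N}(z)\big|^2\leq\frac1{4N^2|\im z|^2},
\label{polyvar}\\
\PP\Big(\big|G_{\hat\mu^N}(z)-G_{\bar\mu^N}(z)\big|\geq\frac t{N|\im z|}\Big)
\leq4e^{-t^2}.\label{polytail}
\end{gather}
\end{theorem}

If one particle is uniform on $\{\pm1\}$ and the others are frozen, then at $z=i$
there is equality in \eqref{polyvar} and the left-hand side of \eqref{polymean}
equals $1/(2N)$.

\begin{corollary}\label{equiv}
Consider a sequence of polynomial ensembles, or a sequence satisfying the
assumptions of Theorem \ref{main}. For a probability measure $\mu^*$ on $\R$, the
following are equivalent: $\nu_N\to\mu^*$ weakly; $\bar\mu^N\to\mu^*$ weakly;
almost surely $\hat\mu^N\to\mu^*$ weakly.
\end{corollary}

For moments, the growth condition in (H1) turns out to be the right one (Example
\ref{ex1}), whereas (H2) can be replaced by a normalization of the particles.

\begin{theorem}\label{moments}
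Assume that $q_N=O(N^\varepsilon)$ for every $\varepsilon>0$, and that
$\int|x|^p\,\bar\mu^N(\di x)=O(N)$ for every $p\geq1$. Then, for every integer
$\ell\geq1$ and every $\varepsilon>0$, almost surely,
\[
\int x^\ell\,\hat\mu^N(\di x)-\int z^\ell\,\nu_N(\di z)=O(N^{-1+\varepsilon}).
\]
\end{theorem}

\begin{remark}
The normalization is automatic when the moments of $\bar\mu^N$ converge, which is
the case in both Corollaries 1.4 and 1.5 of \cite{H1}. It does not follow formally
from (H1)--(H2), since these allow a frozen particle at an arbitrary distance.
\end{remark}

Theorem \ref{main} comes from two estimates which hold for each fixed $N$. The
first one is a concentration inequality with no hypothesis.

\begin{theorem}\label{conc}
For every Biorthogonal Ensemble, every $z\in\C\setminus\R$ and every $t>0$,
\[
\PP\left(\big|G_{\hat\mu^N}(z)-G_{\bar\mu^N}(z)\big|\geq
\frac{2}{N|\im z|}\Big(6q_N\log\frac{36N}{q_N}+t\Big)\right)\leq2e^{-t}.
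\]
\end{theorem}

\begin{theorem}\label{zeros}
Let $f\in C^2(\C)$ be supported in $\{|z|\leq r\}$ and let $\rho\geq4r$. For every
Biorthogonal Ensemble,
\[
\left|\int f\,\di\nu_N-\int f\,\di\bar\mu^N\right|\leq
C\,r\rho\,\|\Delta f\|_\infty
\Big(\frac{q_N}N\log\frac{\rho N}{rq_N}+T_N(\rho)\Big).
\]
If $\mu_N$ is carried by $[-\rho,\rho]$, the term $T_N(\rho)$ can be omitted.
\end{theorem}

For bounded supports and fixed $z$ and $f$, both errors are thus of order
$(q_N/N)\log(4N/q_N)$. By Example \ref{ex1} this is optimal up to the logarithm.
Theorem \ref{poly} removes the logarithm for polynomial ensembles. We do not know
whether it can be removed in general.

We now place these results among earlier ones, class by class.

\subsection{Orthogonal Polynomial Ensembles}

Here $P_{k,N}=Q_{k,N}$ are orthonormal polynomials, and $\chi_N$ is the monic
orthogonal polynomial of degree $N$. The comparison of $\nu_N$ with $\bar\mu^N$
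goes back to Nevai \cite{Nev}, and Simon \cite{Si} gave an operator-theoretic
proof for compact supports. Breuer and Duits \cite{BD1} proved exponential
concentration for all self-adjoint projection kernels. We claim little novelty in
this case, because an orthogonal projection has norm one and finite rank
perturbation arguments apply directly. The difficulty of the general case is that
the norm of $K_N$ on $L^2(\mu_N)$ can be arbitrarily large.

\subsection{Multiple Orthogonal Polynomial Ensembles and their relatives}

Multiple Orthogonal Polynomial (MOP) Ensembles \cite{Ku} and the Muttalib-Borodin
ensembles \cite{Bo} are polynomial ensembles. For polynomial ensembles, Hardy
\cite[Theorem 3.1]{H2} matched the first $\ell$ moments of $\nu_N$ and $\bar\mu^N$
when the recurrence coefficients near the index $N$ are $o(N^{1/\ell})$.
\'Swiderski and Van Assche \cite{SVA} proved that the coefficients near the
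diagonal are bounded when the zeros interlace in a fixed compact interval. They
deduced that $\nu_N$ and $\bar\mu^N$ have the same weak limits for compactly
supported Angelesco systems, and for compactly supported AT systems with
continuous densities. Section \ref{sec:mop} removes the compactness and allows the
system to vary arbitrarily with $N$. Central limit theorems are known under
asymptotic assumptions on the coefficients \cite{BD2,DFK}.

In a mixed-type MOP Ensemble \cite{DK,Del}, the space $V_N$ is spanned by the
functions $x^kw_j(x)$ with $k<n_j$ and $1\leq j\leq p$, so that $q_N\leq p$. For
non-intersecting Brownian bridges, $p$ is the number of distinct starting points.
Theorem \ref{conc} thus gives concentration as soon as this number is $o(N)$,
whatever the ending points.

\subsection{Two counterexamples}\label{sec:sharp}

In both examples $\mu_N$ is the counting measure of a finite set. An ensemble on
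$N+q$ sites has $q_N\leq q$, since there are only $N+q$ independent functions.

\begin{example}[The bandwidth]\label{ex1}
Let $1\leq q\leq N$ and take distinct $a_1,\dots,a_q\in[1,1+\delta]$, with
$\delta<1$ small. With indices modulo $q$, set
\[
P_j=\mathbf 1_{\{a_j\}}+\mathbf 1_{\{-a_j\}},\qquad
Q_j=\mathbf 1_{\{a_j\}}+\epsilon_j\mathbf 1_{\{-a_{j+1}\}},\qquad
\epsilon_j=\pm1,\quad \epsilon_1\cdots\epsilon_q=(-1)^{q-1}.
\]
Both determinants are non-zero only for the configurations $\{a_1,\dots,a_q\}$ and
$\{-a_1,\dots,-a_q\}$, where their product is $1$. After biorthogonalization we get
an ensemble in which these two configurations have probability $1/2$ each. Add
$N-q$ frozen particles in $[-\frac12,\frac12]$.

Then $\int x\,\di\hat\mu^N$ takes two equally likely values at distance at least
$2q/N$, while $\nu_N$ is deterministic. So Theorem \ref{main} fails for any
sequence $q$ which is not $o(N)$, although the supports are bounded. Likewise
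$G_{\hat\mu^N}(i)$ fluctuates on the scale $q/N$.

As $\delta\to0$, the $q$ zeros that do not come from frozen particles tend to those
of $(z-1)^q+(z+1)^q$, namely $i\cot\frac{(2j-1)\pi}{2q}$. So the error in Theorem
\ref{zeros} is of order at least $q/N$ for a bump function at $1$. For even $\ell$
and $q\geq2$, the limit of $|\sum z_i^\ell-\sum x_i^\ell|$ is at least
$(q/2)^\ell-q$. Hence the conclusion of Theorem \ref{moments} fails for some
$\ell$, if $\delta=\delta_N$ is small enough and $q\geq N^c$ along a subsequence
for some $c>0$.
\end{example}

\begin{example}[The tails]\label{ex2}
The polynomial $\Pi(z)=\frac12\big((z+i)^N+(z-i)^N\big)$ has the zeros
$\xi_j=\cot\vartheta_j$, where $\vartheta_j=\frac{(2j-1)\pi}{2N}$ and
$1\leq j\leq N$. We have
\[
\frac{z^N}{\Pi(z)}=1+\sum_{j=1}^N\frac{r_j}{z-\xi_j},\qquad
|r_j|=\frac{|\cos\vartheta_j|^N}{N\sin^2\vartheta_j}\leq N,\qquad|\xi_j|\leq N.
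\]
Let $R=2N^2$ and $d_j=(\xi_j-Nr_j)/R\in[-1,1]$. With probability
$p_j^\pm=(1\pm d_j)/(2N)$, put one particle at $\pm R$ and one at each $\xi_k$,
$k\neq j$.

Among the $N+2$ sites, the two empty ones form a Biorthogonal Ensemble. For the
first family take the indicators of $\{\xi_1,\dots,\xi_N\}$ and of $\{\pm R\}$. For
the second take the pair of functions with values $(p_j^+,-p_j^-)$ at $\xi_j$,
$(1,0)$ at $R$ and $(0,1)$ at $-R$. If $L$ is the resulting rank two projection
kernel, then by inclusion-exclusion the particles are determinantal with kernel
$I-L$. They thus form a Biorthogonal Ensemble with $q_N\leq2$, and
\[
\chi_N(z)=\Pi(z)\sum_{j=1}^N\frac{z-Rd_j}{N(z-\xi_j)}=z^N .
\]
So $\nu_N=\delta_0$, while $\hat\mu^N$ converges to the Cauchy distribution. Since
$|\Pi(i\rho)|\leq(\rho+1)^N$, we have $\limsup_N\rho T_N(\rho)\leq1$ for every
$\rho$. A dilation replaces this bound by any $c>0$.
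\end{example}

Section \ref{proof} contains the proofs of Theorems \ref{main}, \ref{moments},
\ref{conc} and \ref{zeros}. Section \ref{sec:mop}, which is independent of it,
proves Theorem \ref{poly} and applies it to MOPs.

\section{Proof of the main theorems}\label{proof}

The law \eqref{law} does not change when $K_N(x,y)$ is replaced by
$e^{h(x)}K_N(x,y)e^{-h(y)}$. We first show, on a finite set, that some choice of
$h$ makes the singular values of the kernel small. This lets us compare with an
orthogonal projection and bound the exponential moments of linear statistics.
Potential theory then locates the zeros. We drop the index $N$ when it is fixed.

\subsection{Step 1 : Conjugating the kernel}

A polynomial is \emph{stable} if it is identically zero, or if it does not vanish
when all its variables lie in $\HH=\{\im z>0\}$. Stability is preserved by
identifying variables and by differentiation (Gauss-Lucas theorem). It is also
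preserved by giving a real value to a variable and by limits in bounded degree
(Hurwitz's theorem). For $A\subset\{1,\dots,n\}$ we write $y^A=\prod_{a\in A}y_a$,
and for $\alpha\in[0,1]^n$ we write $y^\alpha=\prod y_a^{\alpha_a}$. For
$\alpha\in[0,1]$ let $\mathsf e(\alpha)=\alpha^\alpha(1-\alpha)^{1-\alpha}$, with
$0^0=1$.

The next inequality is due to Anari and Oveis Gharan \cite[Theorem 1.1]{AO}, who
state it there for a product of two polynomials. The method goes back to Gurvits
\cite{Gu}; see also \cite{SV}. We include the short proof of the form we need.

\begin{lemma}\label{capacity}
Let $g(y_1,\dots,y_n,z_1,\dots,z_n)$ be stable, with non-negative coefficients and
degree at most one in each variable. Let $g_A$ be its coefficient of $y^Az^{A^c}$.
Then for every $\alpha\in[0,1]^n$,
\[
\sum_Ag_A\ \geq\ \prod_{a=1}^n\mathsf e(\alpha_a)\,
\inf_{y,z>0}\frac{g(y,z)}{y^\alpha z^{1-\alpha}} .
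\]
\end{lemma}

\begin{proof}
Let first $n=1$ and $g=a+by+cz+dyz$. If $d=0$, take $(y,z)=t(\alpha',1-\alpha')$
and let $t\to\infty$, then $\alpha'\to\alpha$. If $d>0$, then $ad\leq bc$, since
otherwise $z=-(a+by)/(c+dy)$ would lie in $\HH$ for $y\in\HH$. Hence
$g\leq(c+dy)(b+dz)/d$ for $y,z>0$. Minimizing in $y$ and in $z$ separately, and
then using the arithmetic-geometric mean inequality, we get
\[
\inf_{y,z>0}\frac{g(y,z)}{y^\alpha z^{1-\alpha}}\leq
\frac{b^\alpha c^{1-\alpha}}{\mathsf e(\alpha)^2}\leq\frac{b+c}{\mathsf e(\alpha)}.
\]

For general $n$, write $g=a+by_n+cz_n+dy_nz_n$, where $a,b,c,d$ are polynomials in
the other variables. The polynomial $b+c$ is stable, as it is obtained by setting
$y_n=z_n=t$, differentiating in $t$ and setting $t=0$. The sum $\sum_A g_A$ is the
same for $b+c$ as for $g$. Apply the case $n=1$ for each positive value of the
other variables, and the induction hypothesis to $b+c$.
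\end{proof}

The following proposition is the core of the paper. What matters is that its bound
does not depend on $n$. In a related direction, Rump \cite{Ru} bounded the cycle
products of a real matrix by its sign-real spectral radius, a quantity determined
by the principal minors.

\begin{proposition}\label{gauge}
Let $K$ be a real $n\times n$ matrix of rank $N\geq1$, with $K^2=K$ and with
non-negative principal minors. For $h\in\R^n$ put
$K_h=\diag(e^{h})\,K\diag(e^{-h})$. For every $s>0$ there is an $h$ such that the
non-zero singular values $\sigma_1\geq\dots\geq\sigma_N$ of $K_h$ satisfy
\[
\sum_{j=1}^N\log\Big(1+\frac{\sigma_j^2}{s^2}\Big)\leq5Ns^{-2/3}.
\]
\end{proposition}

\begin{proof}
Denote by $K[A,B]$ the submatrix with rows $A$ and columns $B$. Let
$\gamma_A=\det K[A,A]\geq0$, which is also equal to $\det K_h[A,A]$. By the
Cauchy-Binet formula,
\[
Z(h):=\prod_{j=1}^N\Big(1+\frac{\sigma_j^2}{s^2}\Big)
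=\sum_{|A|=|B|}s^{-2|A|}\det K_h[A,B]^2 .
\]
Dividing the terms by $Z(h)$ defines a probability measure $\mathfrak p_h$ on pairs
$(A,B)$. Let $Z_*=\inf Z\geq1$. We shall bound $\sum_A\mathfrak p_h(A,A)\lambda^A$
from above and from below, for nearly optimal $h$ and suitable weights $\lambda$.

\emph{The diagonal terms.} Let $b_j=\sigma_j^2/(s^2+\sigma_j^2)$. The mean of $|A|$
under $\mathfrak p_h$ is $k_h=\sum b_j$. The non-zero singular values of a
projection are at least $1$, so $k_h\geq N/(1+s^2)$. Since
$\sigma_j/s=\sqrt{b_j}\,c_j$ with $c_j=(1+\sigma_j^2/s^2)^{1/2}$, the singular
value decomposition gives
\[
s^{-1}K_h=U\diag(c_j)W^{\mathsf T},
\]
where $U$ and $W$ are $n\times N$ matrices whose $j$-th columns have squared norm
$\sqrt{b_j}$. Let $\beta_a$ be the product of the Euclidean norms of the $a$-th
rows of $U$ and $W$. Any product of distinct $c_j$'s is at most $Z(h)^{1/2}$. So
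the Cauchy-Binet formula and the inequalities of Cauchy-Schwarz and Hadamard give
$s^{-|A|}\gamma_A\leq Z(h)^{1/2}\beta^A$. Therefore
\begin{equation}\label{diagterms}
\mathfrak p_h(A,A)\leq Z_*^{-1/2}s^{-|A|}\gamma_A\,\beta^A,\qquad
\sum_{a=1}^n\beta_a\leq\sum_{j=1}^N\sqrt{b_j}\leq\sqrt{Nk_h}.
\end{equation}

\emph{Balancing the marginals.} The generating polynomial
\[
g_h(y,z)=\sum_{A,B}\mathfrak p_h(A,B)\,y^Bz^{A^c}
=\frac1{Z(h)}\det\Big(\diag(z)+s^{-2}K_h\diag(y)K_h^{\mathsf T}\Big)
\]
is stable, because the matrix has positive definite imaginary part when all the
variables lie in $\HH$. Moreover
\[
\partial_{h_a}\log Z(h)=2\big(\mathfrak p_h(a\in A)-\mathfrak p_h(a\in B)\big).
\]
As $\log Z\geq0$, its gradient tends to zero along the minimizers of
$\log Z(h)+|h|^2/m$ when $m\to\infty$. Along a subsequence, $\mathfrak p_h$ and
$\beta$ converge. The limit $\mathfrak p$ has a stable generating polynomial $g$
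and equal marginals $\alpha_a=\mathfrak p(a\in A)=\mathfrak p(a\in B)$. The bounds
\eqref{diagterms} hold for it, with $k=\sum\alpha_a>0$ in place of $k_h$.

\emph{Conclusion.} Jensen's inequality gives $g(y,z)\geq y^\alpha z^{1-\alpha}$.
For $\lambda\in(0,\infty)^n$, apply Lemma \ref{capacity} to $g(\lambda y,z)$, where
the product $\lambda y$ is taken coordinatewise. Since
$(1-\alpha_a)^{1-\alpha_a}\geq e^{-\alpha_a}$, we obtain
\[
\sum_A\mathfrak p(A,A)\lambda^A\geq e^{-k}\prod_a(\alpha_a\lambda_a)^{\alpha_a}.
\]
Take $\lambda_a=st/(\beta_a+\delta)$ with $t,\delta>0$. By \eqref{diagterms}, the
left-hand side is at most
\[
Z_*^{-1/2}\sum_At^{|A|}\gamma_A=Z_*^{-1/2}\det(I+tK)=Z_*^{-1/2}(1+t)^N.
\]
By the log-sum inequality, the right-hand side is at least
$\big(e^{-1}stk/(\sqrt{Nk}+n\delta)\big)^k$. Let $\delta\to0$ and choose $t=k/N$.
This yields
\[
\log Z_*\leq4k-2k\log\Big(s\,(k/N)^{3/2}\Big)
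=3k\log\frac{e^{4/3}Ns^{-2/3}}{k}\leq3e^{1/3}Ns^{-2/3},
\]
where we used $k\log(M/k)\leq M/e$. As $3e^{1/3}<5$, the proof is complete.
\end{proof}

\subsection{Step 2 : Multiplicative statistics}

Andr\'eief's identity states that
\begin{equation}\label{andreief}
\tau(\varphi):=\E\prod_{i=1}^N\varphi(x_i)
=\det\Big[\int\varphi\,Q_kP_m\,\di\mu\Big]_{k,m=0}^{N-1}
\end{equation}
whenever the integrals converge absolutely. Suppose that moreover $\varphi\geq0$
and $\tau(\varphi)>0$. Multiplying \eqref{law} by $\prod\varphi(x_i)/\tau(\varphi)$
then gives another Biorthogonal Ensemble, with measure $\varphi\mu$ and the same
$P_k$'s. We call it the ensemble \emph{tilted} by $\varphi$. Tilting preserves
\eqref{band}, and it preserves the class of polynomial ensembles.

\begin{proposition}\label{mgf}
Consider a Biorthogonal Ensemble satisfying \eqref{band} for some $1\leq q\leq N$,
with $\mu$ carried by a Borel set $\Sigma$. Let $f_1,f_2$ be real polynomials of
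degree at most two which are positive on $\Sigma$. Assume that $\varphi=f_1/f_2$
satisfies $\sup_\Sigma\varphi\leq\kappa\inf_\Sigma\varphi$, and let
$Y=\sum_i\log\varphi(x_i)$. Then
\[
\E\,e^{\pm(Y-\E Y)}\leq\Big(\frac{4\kappa N}q\Big)^{6q}.
\]
\end{proposition}

\begin{proof}
By Jensen's inequality, $e^{\mp\E Y}\leq\E e^{\mp Y}$. It is thus enough to show
that
\begin{equation}\label{product}
\tau(\varphi)\,\tau(1/\varphi)\leq(4\kappa N/q)^{6q}.
\end{equation}

\emph{Reduction to a finite set.} Choose $\omega$ proportional to
$\sum_{k,m}|P_kQ_m|$ with $\int\omega\,\di\mu=1$. Let $\xi_1,\xi_2,\dots$ be
independent with law $\omega\mu$, and form the $n\times N$ matrices
\[
\mathbf P=\big[P_k(\xi_a)\big],\qquad
\mathbf Q=\Big[\frac{Q_k(\xi_a)}{n\,\omega(\xi_a)}\Big],
\]
as well as $X=\diag(\xi_a)$ and $\Phi=\diag(\varphi(\xi_a))$. Almost surely, all
the $\xi_a$'s lie in $\Sigma$ and the following three statements hold.
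\begin{itemize}
\item Corresponding $N\times N$ minors of $\mathbf P$ and $\mathbf Q$ have a
non-negative product, by the positivity of \eqref{law}.
\item The matrix $[\mathbf P,X\mathbf P]$ has rank at most $N+q$, by \eqref{band}.
\item As $n\to\infty$, we have $\mathbf Q^{\mathsf T}\mathbf P\to I$ and
$\det(\mathbf Q^{\mathsf T}\Phi^{\pm1}\mathbf P)\to\tau(\varphi^{\pm1})$, by the
law of large numbers and \eqref{andreief}.
\end{itemize}
For large $n$ the matrix
$K=\mathbf P(\mathbf Q^{\mathsf T}\mathbf P)^{-1}\mathbf Q^{\mathsf T}$ is a
projection of rank $N$. For any diagonal matrix $\Psi$,
\[
\tau_n(\Psi):=\frac{\det(\mathbf Q^{\mathsf T}\Psi\mathbf P)}
{\det(\mathbf Q^{\mathsf T}\mathbf P)}=\det\big(I+K(\Psi-I)\big).
\]
By the Cauchy-Binet formula, $\tau_n$ has non-negative coefficients as a polynomial
in the entries of $\Psi$, hence also in those of $\Psi-I$. The latter coefficients
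are the principal minors of $K$. So Proposition \ref{gauge} applies, and we use it
with $s=(N/q)^{3/2}$. It gives an $h$ such that
\begin{equation}\label{sv}
\prod_{j=1}^N\big(1+\sigma_j^2/s^2\big)\leq e^{5q}.
\end{equation}
Let $V\subset\R^n$ be the range of $K_h$. Diagonal matrices commute, so
$\dim(V+XV)\leq N+q$ and $\tau_n(\Psi)=\det(K_h\Psi|_V)$. It remains to prove
\eqref{product} for $\tau_n$.

\emph{Comparison with the orthogonal projection.} Let $\pi$ be the orthogonal
projection onto $V$, and set
\[
J_\pm=\pi\Phi^{\pm1}|_V,\qquad H_\pm=(I-\pi)\Phi^{\pm1}|_V.
\]
The subspace $V_1=\{v\in V:Xv\in V\}$ has codimension at most $q$ in $V$. Hence
$V_2=\{v\in V_1:Xv\in V_1\}$ has codimension at most $2q$ in $V$. For $v\in V_2$,
both $f_1(X)v$ and $f_2(X)v$ belong to $V$. So $H_+$ vanishes on $f_2(X)V_2$ and
$H_-$ vanishes on $f_1(X)V_2$. As $f_1(X)$ and $f_2(X)$ are invertible, the maps
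$H_\pm$ have rank at most $2q$.

The operators $J_\pm$ are positive definite, and
$\|J_\pm^{-1}\|\,\|H_\pm\|\leq\kappa$. Since $K_h\pi=\pi$, we have
$K_h\Phi^{\pm1}|_V=J_\pm+K_hH_\pm$. Recall that $|\det(I+M)|\leq\prod(1+s_j(M))$,
where $s_j(M)$ are the singular values of $M$. With $\sigma_j=0$ for $j>N$, this
gives
\[
\tau_n(\Phi^{\pm1})=\det J_\pm\,\det\big(I+J_\pm^{-1}K_hH_\pm\big)
\leq\det J_\pm\prod_{j\leq2q}(1+\kappa\sigma_j).
\]
Similarly, $J_+J_-=I-\pi\Phi H_-$ gives $\det J_+\det J_-\leq(1+\kappa)^{2q}$.
Finally $(1+\kappa\sigma_j)^2\leq(1+\kappa^2s^2)(1+\sigma_j^2/s^2)$, so that by
\eqref{sv},
\[
\tau_n(\Phi)\tau_n(\Phi^{-1})\leq(1+\kappa)^{2q}(1+\kappa^2s^2)^{2q}e^{5q}
\leq\big(4^{1/3}e^{5/6}\kappa N/q\big)^{6q}.
\]
Since $4^{1/3}e^{5/6}<4$, letting $n\to\infty$ proves \eqref{product}.
\end{proof}

\subsection{Step 3 : Logarithmic potentials and conclusions}

In this section $q=q_N$.

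\begin{proof}[Proof of Theorem \ref{conc}]
Let $\eta=|\im z|$, $w=z+\frac\eta2e^{i\vartheta}$ and
$Y_\vartheta=\log|D(w)/D(z)|^2$. The function $|w-x|^2/|z-x|^2$ takes its values in
$[\frac14,\frac94]$ for real $x$. So Proposition \ref{mgf} gives
$\E e^{|Y_\vartheta-\E Y_\vartheta|}\leq2(36N/q)^{6q}$. The Taylor expansion of
$\log D$ at $z$ shows that
\[
\frac{N\eta}2\,G_{\hat\mu^N}(z)
=\frac1{2\pi}\int_0^{2\pi}Y_\vartheta\,e^{-i\vartheta}\,\di\vartheta .
\]
By Jensen's inequality,
$\E\exp\big(\frac{N\eta}2|G_{\hat\mu^N}(z)-G_{\bar\mu^N}(z)|\big)
\leq2(36N/q)^{6q}$. Markov's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeros}]
Let $\theta(x)=(1+x^2/\rho^2)^{1/2}$, or $\theta\equiv1$ if $\mu$ is carried by
$[-\rho,\rho]$. In both cases we have, $\mu$-almost everywhere,
\begin{equation}\label{theta}
\max(1,|x|/\rho)\leq\theta(x)\leq\sqrt2\max(1,|x|/\rho).
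\end{equation}
Put $\mathcal T=\log\tau(\theta)$, which equals $NT_N(\rho)$ in the first case and
$0$ in the second. For $z\notin\R$ define
\[
Y_z=\sum_{i=1}^N\log\frac{|z-x_i|^2}{\theta(x_i)^2},\qquad
u(z)=\log|\chi_N(z)|-\tfrac12\E Y_z .
\]
The function $u$ is locally integrable on $\C$ and satisfies $u(\bar z)=u(z)$.
Moreover $\Delta u=2\pi N(\nu_N-\bar\mu^N)$ in the sense of distributions. In
particular $u$ is subharmonic in $\HH$. Our task is to bound it in $L^1$.

\emph{Upper bound.} Distinguishing whether $|x|\leq2(|z|+\rho)$ or not, we get from
\eqref{theta} that
\[
\frac{\rho\,|\im z|}{2\sqrt2\,(|z|+\rho)}\leq\frac{|z-x|}{\theta(x)}\leq|z|+\rho .
\]
Let $\PP'$ be the ensemble tilted by $\theta$. Proposition \ref{mgf} gives
\[
\E'e^{\pm(Y_z-\E'Y_z)}\leq e^{\Lambda(z)},\qquad
\Lambda(z)=6q\log\frac{32N(|z|+\rho)^4}{q\rho^2|\im z|^2}\geq0 .
\]
Since $\theta\geq1$, we have $\di\PP/\di\PP'\leq e^{\mathcal T}$. Together with
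Jensen's inequality, this yields
\[
e^{\E'Y_z-\E Y_z}\leq\E\,e^{\E'Y_z-Y_z}\leq e^{\mathcal T+\Lambda(z)}.
\]
On the other hand, by the Cauchy-Schwarz inequality,
\[
|\chi_N(z)|\leq\E|D(z)|=e^{\mathcal T}\,\E'e^{Y_z/2}
\leq\exp\Big(\mathcal T+\tfrac12\E'Y_z+\tfrac12\Lambda(z)\Big).
\]
Combining the last two displays, we obtain
\begin{equation}\label{upper}
u(z)\leq\Lambda(z)+2\mathcal T,\qquad z\notin\R .
\end{equation}

\emph{Lower bound at one point.} The mean of $\log|z-\zeta|$ over the circle
$|z|=\rho$ is $\log\max(\rho,|\zeta|)$. Hence the mean of $\log|\chi_N|$ is at
least $N\log\rho$, while that of $\frac12\E Y_z$ is at most $N\log\rho$ by
\eqref{theta}. So $u$ has a non-negative mean on this circle. Consequently the
non-negative function $\Lambda+2\mathcal T-u$ has mean at most
$C(q\log(4N/q)+\mathcal T)$. We can thus find $z_0$ such that
\begin{equation}\label{lower}
|z_0|=\rho,\qquad\im z_0\geq\rho/2,\qquad
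-u(z_0)\leq C\big(q\log(4N/q)+\mathcal T\big).
\end{equation}

\emph{Propagation.} Fix $0<y\leq\rho/4$. On $\HH$ we have
$|z|+\rho\leq\sqrt2\,|z+i\rho|$. By \eqref{upper}, on the half-plane $\im z\geq y$
the function $u$ is therefore bounded above by the positive harmonic function
\[
M_y(z)=6q\log\frac{128N|z+i\rho|^4}{q\rho^2y^2}+2\mathcal T .
\]
Set $E_y=q\log\frac{\rho N}{yq}+\mathcal T$. Then $M_y\leq CE_y$ at $z_0$ and on
the segment $[-\rho,\rho]+iy$. The function $M_y-u$ is non-negative and
superharmonic on this half-plane, so its value at $z_0$ is at least the Poisson
integral of its values on the line $\im z=y$. On the segment, the Poisson kernel is
at least $1/(36\pi\rho)$. Using \eqref{lower} and $|u|\leq(M_y-u)+M_y$, we get
\[
\int_{-\rho}^{\rho}|u(x+iy)|\,\di x\leq C\rho\,E_y .
\]
Now integrate over $0<y<r$, and use $u(\bar z)=u(z)$ and
\[
\int f\,\di(\nu_N-\bar\mu^N)=\frac1{2\pi N}\iint u\,\Delta f\,\di x\,\di y .
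\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $q=o(N)$, we have $(q/N)\log(cN/q)\to0$ for every $c>0$. Apply Theorem
\ref{conc} with $t=\sqrt N$ and the Borel-Cantelli lemma. Almost surely,
$G_{\hat\mu^N}(z)-G_{\bar\mu^N}(z)\to0$ for all $z$ in a countable dense subset of
$\C\setminus\R$. The corresponding functions $(z-x)^{-1}$ span a dense subspace of
$C_0(\R)$. So, almost surely,
\begin{equation}\label{vague1}
\int f\,\di(\hat\mu^N-\bar\mu^N)\to0\qquad\text{for all }f\in C_c(\C).
\end{equation}
In Theorem \ref{zeros}, let $N\to\infty$, and then $\rho\to\infty$ along a sequence
realizing \eqref{tail}. We obtain
\begin{equation}\label{vague2}
\int f\,\di(\nu_N-\bar\mu^N)\to0
\end{equation}
for $f\in C_c^2(\C)$, and by density for $f\in C_c(\C)$.

Jensen's inequality gives $\bar\mu^N(|x|>\rho)\log\sqrt2\leq T_N(\rho)$. Given
$\varepsilon>0$, condition \eqref{tail} thus provides $\psi\in C_c(\C)$ with
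$0\leq\psi\leq1$ and $\limsup\int(1-\psi)\,\di\bar\mu^N\leq\varepsilon$. By
\eqref{vague1} and \eqref{vague2}, the same bound holds for $\hat\mu^N$ and
$\nu_N$. For bounded continuous $f$, we write $f=f\psi+f(1-\psi)$ and get
$\limsup|\int f\,\di(\hat\mu^N-\nu_N)|\leq2\varepsilon\|f\|_\infty$.
\end{proof}

Under the assumptions of Theorem \ref{main}, Corollary \ref{equiv} follows from
\eqref{vague1} and \eqref{vague2}.

\begin{proof}[Proof of Theorem \ref{moments}]
Write $S_\ell=\sum x_i^\ell$ and $s_\ell=\sum z_i^\ell$. We first claim that for
all integers $k,\ell\geq1$ and all $\varepsilon>0$,
\begin{equation}\label{Lk}
\|S_\ell-\E S_\ell\|_{L^k(\PP)}=O(N^\varepsilon).
\end{equation}
Let $R=N^\delta$ with $\delta>0$, and let $\Omega$ be the event
$\max|x_i|\leq R$. For every $p\geq1$ we have $\E\max|x_i|^p=O(N^2)$. So
$\PP(\Omega^c)$ decays faster than any power of $N$, and
$\|S_\ell\|_{L^{2k}(\PP)}=O(N^2)$.

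The conditional law $\PP'=\PP(\,\cdot\,|\,\Omega)$ is the ensemble tilted by
$\mathbf 1_{[-R,R]}$. For $z=2Re^{i\vartheta}$, Proposition \ref{mgf} applies to it
with $\varphi(x)=|z-x|^2$ and $\kappa=9$. It shows that $Y_\vartheta=\log|D(z)|^2$
satisfies $\|Y_\vartheta-\E'Y_\vartheta\|_{L^k(\PP')}=O(q\log(36N))$, uniformly in
$\vartheta$. On $\Omega$ we have
\[
S_\ell=-\frac{\ell(2R)^\ell}{2\pi}\int_0^{2\pi}Y_\vartheta\,e^{i\ell\vartheta}\,
\di\vartheta,
\]
and so $\|S_\ell-\E'S_\ell\|_{L^k(\PP')}=O(R^\ell q\log(36N))$. By H\"older's
inequality, $\|(S_\ell-\E'S_\ell)\mathbf 1_{\Omega^c}\|_{L^k(\PP)}\to0$. Since
$\|S_\ell-\E S_\ell\|_{L^k(\PP)}\leq2\|S_\ell-\E'S_\ell\|_{L^k(\PP)}$ and $\delta$
is arbitrary, \eqref{Lk} follows.

Next, the identity $\prod(1-tz_i)=\E\prod(1-tx_i)$ can be written, in formal power
series, as
\[
\sum_{m\geq1}(s_m-\E S_m)\frac{t^m}m
=-\log\E\exp\Big(-\sum_{m\geq1}(S_m-\E S_m)\frac{t^m}m\Big).
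\]
Thus $s_\ell-\E S_\ell$ is a polynomial, depending only on $\ell$, in finitely many
mixed moments of the variables $S_m-\E S_m$, $m\leq\ell$. By \eqref{Lk} and
H\"older's inequality, it is $O(N^\varepsilon)$ for every $\varepsilon>0$. Finally,
\eqref{Lk} with large $k$ and the Borel-Cantelli lemma give
$S_\ell-\E S_\ell=O(N^\varepsilon)$ almost surely.
\end{proof}

\section{Application to multiple orthogonal polynomials}\label{sec:mop}

\subsection{Zeros and Christoffel-Darboux kernels}

Given weights $w_1,\dots,w_r$, a measure $\mu$ and a multi-index
$\mathbf n=(n_1,\dots,n_r)$ of size $N$, the type II MOP $P_{\mathbf n}$ is the
monic polynomial of degree $N$ which is orthogonal in $L^2(\mu)$ to the $N$
functions $x^kw_j$, $0\leq k<n_j$. Kuijlaars \cite{Ku} showed that, for Angelesco
systems and for AT systems, these $N$ functions define a polynomial ensemble. Its
kernel $K_N$ is the Christoffel-Darboux kernel of the system, and
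$\chi_N=P_{\mathbf n}$. Theorem \ref{poly} and Corollary \ref{equiv} therefore
give the following.

\begin{corollary}
For each $N$, take any Angelesco or AT system with finite moments and any
multi-index $\mathbf n$ of size $N$. The measure, the weights and their number may
depend on $N$, and the supports may be unbounded. Then, for $z\in\C\setminus\R$,
\[
\left|\frac{P_{\mathbf n}'(z)}{P_{\mathbf n}(z)}
-\int\frac{K_N(x,x)}{z-x}\,\mu_N(\di x)\right|\leq\frac C{|\im z|}.
\]
The zero distribution of $P_{\mathbf n}$ converges weakly to a probability measure
$\mu^*$ if and only if $\frac1NK_N(x,x)\mu_N(\di x)$ does, and if and only if the
empirical measure of the ensemble does almost surely.
\end{corollary}

\subsection{Proofs}

From now on the ensemble is a polynomial ensemble. Tilting by $\mathbf 1_{[-R,R]}$
and letting $R\to\infty$, we see by dominated convergence that it suffices to prove
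Theorem \ref{poly} when $\mu$ has compact support. By symmetry, it also suffices to
treat points of $\HH$.

\subsubsection{The variance}

The identity obtained below is in the spirit of the formulas of \cite{ASW} for
ratios of characteristic polynomials. We derive it directly.

\begin{proof}[Proof of \eqref{polyvar} and \eqref{polytail}]
Let $\eta=\im z>0$. The kernel $K(\zeta,y)$ is a polynomial in $\zeta$ of degree
less than $N$, and it reproduces such polynomials. For $w\notin\R$, set
$\Gamma(\zeta,w)=\int K(\zeta,y)(w-y)^{-1}\mu(\di y)$. If $\deg p<N$ and
$\zeta\neq w$, then reproducing the polynomial $(p(y)-p(w))/(w-y)$ gives
\begin{equation}\label{reprod}
\int\frac{K(\zeta,y)p(y)}{w-y}\,\mu(\di y)
=\frac{p(\zeta)-p(w)}{w-\zeta}+p(w)\Gamma(\zeta,w).
\end{equation}
By the usual formula for determinantal processes, the variance
$\mathcal V=N^2\,\E|G_{\hat\mu^N}(z)-G_{\bar\mu^N}(z)|^2$ equals
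\[
\int\frac{K(x,x)}{|z-x|^2}\,\mu(\di x)
-\iint\frac{K(x,y)K(y,x)}{(z-x)(\bar z-y)}\,\mu(\di x)\mu(\di y).
\]
Apply \eqref{reprod} with $p=K(\cdot,x)$, $\zeta=x$ and $w=\bar z$. The terms
containing $K(x,x)$ cancel, and
\[
\mathcal V=\int\frac{K(\bar z,x)}{(z-x)(\bar z-x)}\,\mu(\di x)
-\int\frac{K(\bar z,x)\Gamma(x,\bar z)}{z-x}\,\mu(\di x).
\]
Let $c=\Gamma(z,\bar z)$, so that $\bar c=\Gamma(\bar z,z)$. By partial fractions,
the first integral is $(\Gamma(\bar z,\bar z)-\bar c)/(2i\eta)$. By \eqref{reprod}
with $p=\Gamma(\cdot,\bar z)$, $\zeta=\bar z$ and $w=z$, the second one is
$(\Gamma(\bar z,\bar z)-c)/(2i\eta)+|c|^2$. Hence
\[
\mathcal V=\frac{\im c}\eta-|c|^2=\frac1{4\eta^2}-\Big|c-\frac i{2\eta}\Big|^2,
\]
which proves \eqref{polyvar}.

Let $f$ be the real or the imaginary part of $(z-x)^{-1}$, and $Y=\sum f(x_i)$. The
second derivative of $t\mapsto\log\E e^{tY}$ is the variance of $Y$ in the ensemble
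tilted by $e^{tf}$. That is again a polynomial ensemble, so this derivative is at
most $1/(4\eta^2)$. Thus $\E e^{t(Y-\E Y)}\leq e^{t^2/(8\eta^2)}$ for all real $t$.
Chernoff's bound, applied to the real and imaginary parts, gives \eqref{polytail}.
\end{proof}

\subsubsection{The zeros}

Say that a polynomial $p$ is \emph{$\psi$-orthogonal} if
$\int p\,\psi\,Q_m\,\di\mu=0$ for $0\leq m\leq N-1$. We use Heine's classical
observation: for any bounded complex function $\psi$,
\begin{equation}\label{heine}
p(\zeta)=\E\Big[D(\zeta)\prod_{i=1}^N\psi(x_i)\Big]\quad\text{is $\psi$-orthogonal.}
\end{equation}
Indeed, $D(x_{N+1})$ times the Vandermonde determinant of $x_1,\dots,x_N$ is
antisymmetric in $x_1,\dots,x_{N+1}$. On the other hand, the antisymmetrization of
$Q_m(x_{N+1})\det[Q_{k-1}(x_i)]$ is a determinant with two equal columns.

The next lemma is close to the criteria of Kozhan and Vaktn\"as \cite{KV}, which
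locate the zeros of MOPs through the normality of Christoffel transforms.

\begin{lemma}\label{real}
If $\psi$ is continuous and positive on $\R$, then every non-zero real
$\psi$-orthogonal polynomial has at least $N$ real zeros, counted with
multiplicity.
\end{lemma}

\begin{proof}
Otherwise the polynomial factors as $p_1p_2$, with $\deg p_1<N$ and $p_2>0$ on
$\R$. Then $p_1$ is a non-zero element of $V_N$ which is $p_2\psi$-orthogonal. By
\eqref{andreief} this forces $\tau(p_2\psi)=0$, whereas $\tau(p_2\psi)$ is the mean
of a positive random variable.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{poly}]
By \eqref{heine} and Lemma \ref{real} with $\psi=1$, the zeros of $\chi_N$ are
real. It remains to prove \eqref{polymean} at a point $w\in\HH$. Let $\eta=\im w$
and $\psi(x)=|x-w|^{-2}$. Since $\tau(\psi)>0$, the $\psi$-orthogonal polynomials
of degree at most $N+1$ form a space of dimension two. It has a basis $U_0,U_1$ of
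real monic polynomials of degrees $N$ and $N+1$. By Lemma \ref{real}, the zeros of
$U_0$ are real. We compare both sides of \eqref{polymean} with $U_0'/U_0$.

\emph{The mean measure.} For real $t$, the polynomial $U_1-tU_0$ has at least $N$
real zeros, hence only real zeros. So $m=U_1/U_0$ takes no real value on $\HH$. As
$m(\zeta)\sim\zeta$ at infinity, $m$ maps $\HH$ into $\HH$. The Schwarz-Pick lemma
gives $|m'(w)|\leq\im m(w)/\eta$.

Let $F(\zeta)=\E[D(\zeta)/D(w)]$, so that $F(w)=1$ and $F'(w)=NG_{\bar\mu^N}(w)$.
By \eqref{heine}, $F$ is $(w-x)^{-1}$-orthogonal. Hence $(\zeta-\bar w)F(\zeta)$ is
$\psi$-orthogonal, of degree at most $N+1$. It vanishes at $\bar w$, so it is a
non-zero multiple of $U_0(\zeta)\big(m(\zeta)-m(\bar w)\big)$. Taking logarithmic
derivatives at $w$, we find
\[
\frac1{2i\eta}+NG_{\bar\mu^N}(w)=\frac{U_0'(w)}{U_0(w)}+\frac{m'(w)}{2i\im m(w)}.
\]
Therefore
\begin{equation}\label{half1}
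\Big|NG_{\bar\mu^N}(w)-\frac{U_0'(w)}{U_0(w)}\Big|\leq\frac1\eta .
\end{equation}

\emph{The zero distribution.} For real $t$, the real polynomial
$(\zeta-w)(\zeta-\bar w)\chi_N(\zeta)-tU_0(\zeta)$ is $\psi$-orthogonal and has
degree $N+2$. By Lemma \ref{real}, it has at most one zero in $\HH$. So the
function
\[
\mathcal R(\zeta)=(\zeta-w)(\zeta-\bar w)\frac{\chi_N(\zeta)}{U_0(\zeta)}
\]
takes each real value at most once in $\HH$, and it vanishes there only at $w$.

Let $|\zeta_0-w|=\eta/2$. The open disc of centre $\zeta_0$ and radius $\eta/2$ lies
in $\HH\setminus\{w\}$, so $g=\log\mathcal R$ has a holomorphic branch on it. The
image of $g$ contains no disc of radius larger than $3\pi/2$. Indeed, such a disc
contains two points $a+i\pi j$ and $a+i\pi(j+2)$ with $a\in\R$ and
$j\in\mathbb Z$, and $\mathcal R$ would take the real value $(-1)^je^a$ twice. By
Bloch's theorem, the image of $g$ contains a disc of radius
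$b\,\frac\eta2|g'(\zeta_0)|$, where $b>0$ is an absolute constant. Hence
$|g'(\zeta_0)|\leq C/\eta$.

It follows that the function
\[
\frac{\chi_N'(\zeta)}{\chi_N(\zeta)}-\frac{U_0'(\zeta)}{U_0(\zeta)}
=\frac{\mathcal R'(\zeta)}{\mathcal R(\zeta)}-\frac1{\zeta-w}-\frac1{\zeta-\bar w}
\]
is bounded by $C/\eta$ on the circle $|\zeta-w|=\eta/2$. It is holomorphic in
$\HH$, so the same bound holds at $w$. Since $\chi_N'/\chi_N=NG_{\nu_N}$, this and
\eqref{half1} prove \eqref{polymean}.
\end{proof}

Finally, \eqref{polymean}, \eqref{polytail} and the Borel-Cantelli lemma show that
the Cauchy-Stieltjes transforms of $\nu_N$, $\bar\mu^N$ and $\hat\mu^N$ almost
surely differ by $o(1)$ on a countable dense subset of $\C\setminus\R$. As the
three measures are carried by $\R$, this gives \eqref{vague1} and \eqref{vague2},
and hence Corollary \ref{equiv} for polynomial ensembles.

\end{document}
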